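# Optimal regular partitions of gentle graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vertex partition is $\varepsilon$-nice if all but an $\varepsilon$-fraction of the vertex pairs lie between parts that are completely joined or not joined at all. Jiang, Nešetřil, Ossona de Mendez and Siebertz constructed such partitions for classes 2-covered by embedded $m$-partite cographs. We prove that every graph with at most $cm$ neighborhood traces on any $m$ vertices has an $\varepsilon$-nice equipartition into $\varepsilon^{-O(c)}$ parts. The exponent is optimal up to an absolute constant, and no superlinear bound on the number of traces suffices. For classes 2-covered by graphs of bounded twin-width, we determine the exact order in $\varepsilon$ of the number of parts.

## Introduction

### Regularity with homogeneous pairs

Szemerédi's Regularity Lemma [19] cuts any graph into a bounded number of parts, most pairs of which look random. In many restricted classes the randomness can be removed. Call a pair $(A,B)$ of vertex sets *homogeneous* if the pairs $uv$ with $u\in A$, $v\in B$ and $u\ne v$ are all edges or all non-edges.

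**Definition.** A partition $V_1,\dots,V_k$ of an $n$-vertex graph is *$\varepsilon$-nice* if
$$\sum_{(V_i,V_j)\text{ non-homogeneous}}\frac{|V_i|\,|V_j|}{n^2}<\varepsilon ,$$
where the sum is over ordered pairs and $i=j$ is allowed. It is an *equipartition* if the sizes of its parts differ by at most one.

Polynomially many parts suffice for semi-algebraic classes [10] and for classes defined in distal structures [7]. In the semi-algebraic case, Tidor and Yu [20] found the optimal exponent. Fox, Pach and Suk [12] showed that a hereditary class has $\varepsilon$-nice partitions of bounded size for every $\varepsilon$ exactly when it has a bipartite form of the strong Erdős–Hajnal property. The bound that their argument gives is exponential or worse.

### Low complexity classes

Jiang, Nešetřil, Ossona de Mendez and Siebertz [14] studied these partitions in structural graph theory. They proved that embedded $m$-partite cographs have $\varepsilon$-nice partitions with $128\,m2^{m^2}/\varepsilon$ parts. For classes 2-covered by such graphs with magnitude $p$, they obtained $O(\varepsilon^{-(p-1)})$ parts, and $O(\varepsilon^{-p})$ parts for equipartitions. They also showed that a nowhere dense class may admit no bound at all.

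Later, Przybyszewski [16] proved a polynomial bound for classes of bounded twin-width. For these classes a linear bound, with a constant doubly exponential in the twin-width, can be extracted from the versatile contraction sequences and balanced partitions of [4, 1]. Bonamy and Geniet [2] proved the strong Erdős–Hajnal property for bounded merge-width.

Our hypothesis is weaker than bounded twin-width or merge-width. Call a graph *$c$-linear* if, on every set of $m\ge1$ vertices, the neighborhoods of its vertices leave at most $cm$ distinct traces. A class has *linear neighborhood complexity* if all its graphs are $c$-linear for some fixed $c$. This holds for:

- classes of bounded expansion [17];
- classes of bounded twin-width [3, 16];
- classes of bounded merge-width or flip-width [2], which include the structurally bounded expansion classes [9];
- hereditary small classes [18].

### Our results

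In Section 3 we prove our main result: every $c$-linear graph has an $\varepsilon$-nice equipartition into $\varepsilon^{-O(c)}$ parts (Theorem 5 and Corollary 6). The result passes to 2-covers.

In Section 4 we obtain smaller exponents for twin-width (Theorem 10). This extends the bounds of [14] to a wider class and lowers their equipartition bounds. It also replaces their constant $m2^{m^2}$ by $2^{O(m)}$.

In Section 5 we prove matching lower bounds (Theorem 12). For small $\varepsilon$, the worst-case number of parts is as follows.

| Graphs | Partition | Number of parts |
|---|---|---|
| $c$-linear, $c\ge 2$ | arbitrary or equitable | $\varepsilon^{-\Theta(c)}$ |
| 2-covered by $c$-linear graphs, magnitude $p$ | arbitrary or equitable | $\varepsilon^{-\Theta(cp)}$ |
| bounded twin-width | arbitrary | $\Theta(\varepsilon^{-1})$ |
| bounded twin-width | equitable | $\Theta(\varepsilon^{-1}\log\varepsilon^{-1})$ |
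| 2-covered by bounded twin-width, magnitude $p\ge3$ | arbitrary or equitable | $\Theta(\varepsilon^{-(p-1)})$ |

The last three lower bounds already hold in the setting of [14].

In Section 6 we show that linearity is the exact threshold (Theorem 13). Under any superlinear bound on the number of traces, nice partitions of bounded size may fail to exist. They may also exist and require exponentially many parts. In particular, polynomial bounds do not follow from the Erdős–Hajnal type criterion of [12].

# Part 1. Preliminaries

## 1. Graph theoretic background

Graphs are finite and simple, logarithms are binary, $c$ is a positive integer, and $0<\varepsilon\le1/2$. For a graph with vertex set $V$, let $\mu$ be the uniform probability measure on $V$. Let $M(u,v)\in\{0,1\}$ be the adjacency function, with $M(v,v)=0$.

**1.1. Pure pairs.** A pair $(A,B)$ is *pure* if $M$ is constant on $A\times B$. Pure pairs are homogeneous, and for disjoint sets the two notions agree. For a probability measure $\nu$ and a partition $\mathcal Q$, put
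$$\operatorname{err}_\nu(\mathcal Q)=\sum_{(A,B)\in\mathcal Q^2\text{ impure}}\nu(A)\nu(B).$$
Thus $\operatorname{err}_\mu(\mathcal Q)<\varepsilon$ implies that $\mathcal Q$ is $\varepsilon$-nice. The partition into singletons has error $0$.

**1.2. Neighborhood complexity.** The *trace* of $v$ on $X\subseteq V$ is $N(v)\cap X$. Let $\mathcal P(X)$ be the partition of $V$ into *classes* of vertices with equal traces on $X$, and put $\pi_G(m)=\max_{|X|\le m}|\mathcal P(X)|$. So $G$ is $c$-linear if $\pi_G(m)\le cm$ for all $m\geq1$. A vertex $v$ *splits* a set $C$ if $M(v,\cdot)$ is not constant on $C$.

**1.3. Twin-width.** A graph has *twin-width* at most $d$ [5] if it has a sequence of partitions $\mathcal C_1,\dots,\mathcal C_n$ with the following properties. The first is the partition into singletons, and each subsequent one arises by merging two parts. In each $\mathcal C_t$, every part forms a non-homogeneous pair with at most $d$ other parts, called its *red neighbors*.

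An *embedded $m$-partite cograph* [14] has as vertices the leaves of a plane rooted tree, colored by $\chi$ with $m$ colors. Each internal node $x$ carries a function $f_x\colon[m]^2\to\{0,1\}$. If $u$ is to the left of $v$ and $x$ is their least common ancestor, then $M(u,v)=f_x(\chi(u),\chi(v))$.

Such a graph has twin-width less than $2m$. To see this, process the tree from the leaves up. At each node, absorb the children from left to right, merging parts of equal color. Red neighbors then occur only within groups of at most $2m$ parts.

**1.4. Covers.** A graph is *2-covered* by a class $\mathscr D$ with *magnitude* $p\ge2$ if it has a partition $V_1,\dots,V_p$ with $G[V_i\cup V_j]\in\mathscr D$ for all $i\neq j$. Our classes $\mathscr D$ are hereditary, so for graphs with at least $p$ vertices we may assume that no $V_i$ is empty.

We use the following construction from [14]. Suppose that $\mathcal Q_{ij}=\mathcal Q_{ji}$ is a partition of $V_i\cup V_j$ with at most $k$ parts, for all $i\ne j$. Their *gluing* puts two vertices together if they lie in the same $V_i$ and in the same part of $\mathcal Q_{ij}$ for every $j\ne i$. It has at most $pk^{p-1}$ parts. An impure pair of the gluing in $V_i\times V_j$ lies in an impure pair of $\mathcal Q_{ij}$. An impure pair in $V_i\times V_i$ lies in an impure pair of $\mathcal Q_{ij}$ for every $j\neq i$.

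## 2. Two known tools

The main theorem uses neither of these results. In the first, rational weights are reduced to the uniform measure by duplicating points.

**Theorem 1** (Packing lemma; Haussler [13], see also [11]). *Let $\pi_G(m)\le am^r$ for all $m\geq 1$, where $r\ge1$, and let $\nu$ be a rational probability measure on $V$. If $N$ vertices satisfy $\nu(N(u)\triangle N(v))\ge\delta>0$ pairwise, then $N=O_{a,r}(\delta^{-r})$.*

**Theorem 2** (Semi-algebraic regularity lemma [10]). *Consider the graphs whose vertices can be mapped to $\mathbb R^D$ so that adjacency is given by a fixed Boolean combination of polynomial inequalities. For every $\varepsilon$, they have $\varepsilon$-nice partitions with a bounded number of parts.*

# Part 2. Regularity for gentle graphs

## 3. Regularity for linear neighborhood complexity

We shall give each vertex a label of $O(c\log\varepsilon^{-1})$ bits so that most adjacencies are determined by the labels. A greedy covering shows that, for any weights, an *average* vertex deviates from a fixed center on only $O(c)$ small sets that precede it. Iterative reweighting, as used by Chazelle and Welzl [6], turns this into a guarantee for almost all vertices. Hashing then keeps the labels short.

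The first lemma is an analog of the closure lemma for sparse graphs in [8].

**Lemma 3.** *Let $G$ be $c$-linear and $\emptyset\ne Y\subseteq V$. There is $X\supseteq Y$ with $|X|\le2|Y|$ such that every vertex splits at most $2c$ classes of $\mathcal P(X)$.*

*Proof.* Start with $X=Y$. While some vertex splits more than $2c$ classes, add it to $X$. After $r$ additions we have $2cr<|\mathcal P(X)|\le c(|Y|+r)$, so $r<|Y|$. ∎

**Lemma 4.** *Let $G$ be $c$-linear, let $\emptyset\neq W\subseteq V$, and let $Y_0\subseteq V$ have at most $s$ vertices, where $s$ is a positive integer. Let $z\colon W\to Y_0$ be constant on $C\cap W$ for every $C\in\mathcal P(Y_0)$. For $x\in W$ put*
$$D(x)=\{u\in W: M(u,x)\ne M(z(u),x)\}.$$
*For every weight function $w\colon W\to\mathbb R_{>0}$, there are indices $i(u)\in\mathbb N\cup\{\infty\}$ and sets $S(u)\subseteq\mathbb N$, for $u\in W$, such that:*

- *(a) for each $l\in\mathbb N$, the vertices of index $l$ lie in a single set $D(x)$;*
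- *(b) if $i(v)\le i(u)$ and $i(v)\notin S(u)$, then $u\notin D(v)$;*
- *(c) $\sum_{u\in W} w(u)|S(u)|\le18c\,w(W)+4cs\max_{x\in W} w(D(x))$.*

*Proof.* For $l=1,2,\dots$, choose $x_l\in W$ maximizing the weight of
$$U_l=D(x_l)\setminus(U_1\cup\dots\cup U_{l-1}),$$
and let $g_l=w(U_l)$. Then $g_1\ge g_2\ge\cdots$. Put $i(u)=l$ for $u\in U_l$. The remaining vertices lie in no $D(x)$, and they receive index $\infty$. Define
$$S(u)=\{i(v): v\in W,\ i(v)\le i(u),\ u\in D(v)\}.$$
This set is empty when $i(u)=\infty$. Properties (a) and (b) hold by construction.

For (c), put $m_{-1}=0$ and $m_j=2^js$ for $j\ge0$. Let $L_j$ be the union of the sets $U_l$ with $m_{j-1}<l\le m_j$. Apply Lemma 3 to $Y_0\cup\{x_1,\dots,x_{m_j}\}$, obtaining a set $X_j$ with $|\mathcal P(X_j)|\le4cm_j$. In each class $C\in\mathcal P(X_j)$ that meets $W$, fix a vertex $v_C\in C\cap W$.

The vertices of $C\cap W$ have the same value of $z$ and the same adjacencies to $x_1,\dots,x_{m_j}$. Hence, if one of them has index at most $m_j$, they all have that index. So for $u\in L_j$, the size of $S(u)$ is at most the number of classes $C$ containing some $v\in W$ with $u\in D(v)$.

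The vertex $z(u)\in X_j$ splits no class. If $u$ does not split such a class $C$ either, then $u\in D(v_C)$. Therefore
$$|S(u)|\le2c+|\{C: u\in D(v_C)\}|.$$
The greedy choice gives $w(L_j\cap D(v_C))\le g_{m_{j-1}+1}$ for every $C$. Summing over $u\in L_j$ yields
$$\sum_{u\in L_j}w(u)|S(u)|\le2c\,w(L_j)+4cm_j\,g_{m_{j-1}+1}.$$

For $j=0$, the last term is $4cs\max_xw(D(x))$. For $j\ge1$, the set $L_{j-1}$ consists of at least $m_j/4$ sets $U_l$, each of weight at least $g_{m_{j-1}+1}$. The last term is then at most $16c\,w(L_{j-1})$. Summing over $j$ proves (c). ∎

**Theorem 5** (Regularity lemma for linear neighborhood complexity). *There is an absolute constant $A$ with the following property. If $G$ is $c$-linear and $\nu$ is a probability measure on $V$ with full support, then $V$ has a partition $\mathcal Q$ with at most $\varepsilon^{-Ac}$ parts and $\operatorname{err}_\nu(\mathcal Q)<\varepsilon$.*

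*Proof.* Throughout, measure means $\nu$ or $\nu\times\nu$. Put
$$T=\Bigl\lceil9\log\frac{20}\varepsilon\Bigr\rceil,\qquad \eta=\frac{\varepsilon}{40c},\qquad \gamma=\frac{\eta^2}{2T\,2^T},\qquad \delta=\frac\gamma\eta,\qquad q=880c.$$

*Step 1: a base partition.* We first make the classes almost unsplittable, in the spirit of the good sets of Malliaris and Shelah [15]. Start with a one-vertex set $Y$. While some vertex splits a class of $\mathcal P(Y)$ into two sets of measure greater than $\gamma$, add it to $Y$. The potential
$$\sum_{C\in\mathcal P(Y)}\max\{0,\nu(C)/\gamma-1\}$$
is initially at most $1/\gamma$. No split increases it, and each addition decreases it by at least $1$. So the process ends with $|Y|\le1+1/\gamma$.

Apply Lemma 3 to $Y$, obtaining $X$, and let $\mathcal B=\mathcal P(X)$. Then $|\mathcal B|\le4c/\gamma$, and every vertex splits at most $2c$ classes of $\mathcal B$. Moreover, for every vertex $x$ and every $C\in\mathcal B$, one of $C\cap N(x)$ and $C\setminus N(x)$ has measure at most $\gamma$.

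Call $C\in\mathcal B$ *large* if $\nu(C)>\eta$, and *small* otherwise. There are $b<1/\eta$ large classes. For every $C\in\mathcal B$, choose $z_C\in C$ at random with probability proportional to $\nu$. Let $Z$ be the set of chosen vertices.

Call $x$ *exceptional* if, for some large $C$, the set $\{u\in C:M(u,x)\ne M(z_C,x)\}$ has measure greater than $\gamma$. For fixed $x$ and $C$, this requires $z_C$ to fall in a fixed set of measure at most $\gamma$, which has probability at most $\gamma/\eta$. So the expected measure of the exceptional vertices is at most $\gamma/\eta^2$.

Let $W$ be the set of non-exceptional vertices in large classes. If $W$ is empty, we omit everything concerning $W$ below. For $u\in W\cap C$ put $z(u)=z_C$.

Adding one distinguishing vertex at a time, we find at most $b-1$ vertices of $X$ on which the large classes have distinct traces. Let $Y_0$ consist of these vertices and the $z_C$ for large $C$. Then Lemma 4 applies with $s=2b$, and
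$$\nu(D(x))\le b\gamma\le\delta\qquad\text{for all }x\in W.\tag{1}$$

*Step 2: reweighting.* We run rounds $t=1,\dots,T$, starting with $w_1=\nu$ on $W$. In round $t$, apply Lemma 4 to $w_t$, obtaining $i_t$ and $S_t$. Call $u$ *overloaded* in round $t$ if $|S_t(u)|>220c$. Obtain $w_{t+1}$ by doubling the weights of the overloaded vertices.

We claim that $w_{t+1}(W)\le1.1^{t}$. By (1),
$$4cs\max_xw_t(D(x))\le 4c\cdot\frac2\eta\cdot2^T\delta\le4c.$$
So Lemma 4(c) and induction give $\sum_u w_t(u)|S_t(u)|\le22c\cdot1.1^{t-1}$. The overloaded vertices therefore have weight at most $0.1\cdot1.1^{t-1}$, which proves the claim.

It follows that the vertices overloaded in at least $T/4$ rounds have measure at most
$$1.1^T\,2^{-T/4}\le2^{-T/9}.\tag{2}$$

*Step 3: labels.* Pack the small classes greedily into at most $1/\eta+1$ *groups*, each of measure at most $2\eta$. Choose independent uniformly random maps $h_1,\dots,h_T$ from the indices to $[q]$. The label of a vertex $u$ records:

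- (L1) its class in $\mathcal B$, its trace on $Z$, and whether $u\in W$;
- (L2) the set of groups that contain a class split by $u$;
- (L3) if $u\in W$, then for each round $t$ either the fact that $u$ is overloaded or, if it is not, the pair $\bigl(h_t(i_t(u)),\,h_t(S_t(u))\bigr)$.

Let $\mathcal Q$ be the partition by labels. There are at most $2c|\mathcal B|^2\le32c^3/\gamma^2$ possibilities for (L1). For (L2), a choice of at most $2c$ groups, there are at most
$$\Bigl(\frac{e(1/\eta+1)}{2c}\Bigr)^{2c}\le(56/\varepsilon)^{2c}.$$
For (L3) there are at most $(1+q2^q)^T$. Since $T=O(\log\varepsilon^{-1})$ and $c\le\varepsilon^{-c}$, each of these three numbers is $\varepsilon^{-O(c)}$.

*Step 4: the error.* Call $(u,v)$ *settled* if the parts of $\mathcal Q$ containing $u$ and $v$ form a pure pair. Below, $u'$ and $v'$ denote arbitrary vertices with the same labels as $u$ and $v$, respectively.

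Suppose first that $v$ lies in a small class $C$ whose group is not recorded by $u$. Then $v'\in C$ and $u'$ does not split $C$. Hence $M(u',v')=M(u',z_C)=M(u,z_C)$, and $(u,v)$ is settled. So the unsettled pairs with a vertex in a small class have measure at most $2\cdot2c\cdot2\eta=\varepsilon/5$.

The pairs with an exceptional vertex have expected measure at most $2\gamma/\eta^2\le2^{-T}$.

All other pairs lie in $W^2$. Discard $(u,v)$ if one of the following holds, possibly after exchanging $u$ and $v$:

1. $u$ is overloaded in at least $T/4$ rounds;
2. $u\in D(v)$;
3. in some round $t$, the vertex $u$ is not overloaded and $i_t(v)\in S_t(u)$.

By (1), (2) and Lemma 4(a), the discarded pairs have measure at most
$$2\cdot2^{-T/9}+2\delta+440cT\delta\le2\cdot2^{-T/9}+3\cdot2^{-T}.$$
Note that the set of discarded pairs does not depend on the maps $h_t$.

For a remaining pair $(u,v)$, there are at least $T/2$ rounds in which neither vertex is overloaded. In each of them, independently and with probability at least $1-440c/q=1/2$, we have
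$$h_t(i_t(v))\notin h_t(S_t(u))\quad\text{and}\quad h_t(i_t(u))\notin h_t(S_t(v)).\tag{3}$$

Suppose that (3) holds in one such round. By (L3), we have $i_t(v')\notin S_t(u')$ and $i_t(u')\notin S_t(v')$. If $i_t(v')\le i_t(u')$, then
$$M(u',v')=M(z(u'),v')=M(z(u),v)=M(u,v).$$
These equalities follow from Lemma 4(b), from (L1), and from $u\notin D(v)$, respectively. If $i_t(u')\le i_t(v')$, the symmetric argument gives the same conclusion. Thus $(u,v)$ is settled with probability at least $1-2^{-T/2}$.

Adding the contributions, we get
$$\mathbb E\operatorname{err}_\nu(\mathcal Q)\le\frac\varepsilon5+7\cdot2^{-T/9}\le\frac{11}{20}\,\varepsilon .$$
Some outcome therefore has error less than $\varepsilon$. ∎

**Corollary 6** (Regularity lemma for classes 2-covered by $c$-linear graphs). *If $G$ is 2-covered by $c$-linear graphs with magnitude $p$, then $G$ has an $\varepsilon$-nice equipartition into at most $\varepsilon^{-O(cp)}$ parts, with an absolute implied constant. In particular, $\varepsilon^{-O(c)}$ parts suffice if $G$ is $c$-linear.*

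*Proof.* Let $\nu_{ij}$ be the average of the uniform measures on $V_i$ and $V_j$. Apply Theorem 5 to each $G[V_i\cup V_j]$ with measure $\nu_{ij}$ and error $\varepsilon/8$, and glue the resulting partitions.

For $u\in V_i$ we have $\mu(u)=2\mu(V_i)\nu_{ij}(u)$. So the impure pairs inside $V_i\times V_j$ have measure less than $\mu(V_i)\mu(V_j)\varepsilon/2$, also when $i=j$. The gluing thus has error less than $\varepsilon/2$, and it has $k\le p(8/\varepsilon)^{Ac(p-1)}$ parts.

Put $K=\lceil8k/\varepsilon\rceil$. If $K>|V|$, use singletons. Otherwise list the vertices part by part and cut the list into $K$ intervals whose sizes differ by at most one. Fewer than $k$ intervals meet more than one part, and each has measure at most $2/K$. The error grows by at most $4k/K\le\varepsilon/2$. ∎

## 4. Regularity for classes 2-covered by bounded twin-width

Fix a sequence $\mathcal C_1,\dots,\mathcal C_n$ witnessing twin-width at most $d$, and put $\alpha=(d+2)2^{d+1}$. We use the technique known as freezing (see [2]). An ordered partition $B_1,\dots,B_r$ of $V$ is *frozen* if there are times $t_1\le\dots\le t_r$ and parts $X_i\in\mathcal C_{t_i}$ with
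$$B_i=X_i\setminus(B_1\cup\dots\cup B_{i-1}).$$
We shall use the following fact:
$$\text{each part of }\mathcal C_t\text{ meets at most one }B_i\text{ with }t_i\ge t.\tag{4}$$
Indeed, a part that meets such a $B_i$ lies in $X_i\subseteq B_1\cup\dots\cup B_i$.

The next lemma adapts the trace counting arguments of [3, 2].

**Lemma 7.** *For every $R\subseteq V$, the common refinement of $\mathcal P(R)$ and a frozen partition with $r$ parts has at most $\alpha(|R|+r)$ parts. In particular, $G$ is $2\alpha$-linear.*

*Proof.* Let $Y\subseteq V$ meet $r'$ of the sets $B_i$, and suppose that no two vertices of $Y$ in the same $B_i$ have the same trace on $R$. We prove $|Y|\le\alpha(|R|+r')$ by induction on $|R|+r'$. We may assume $Y\neq\emptyset$.

Let $t$ be least such that some part of $\mathcal C_t$ contains two vertices of $R$, or $t=t_i$ for some $B_i$ meeting $Y$. If $t=1$, that $B_i$ is a singleton; delete it from $Y$ and apply induction.

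Otherwise, consider a part $X\in\mathcal C_{t-1}$. Together with its red neighbors, it contains at most $d+1$ vertices of $R$. So its vertices have at most $2^{d+1}$ traces on $R$. By (4), $Y\cap X$ lies in a single $B_i$, and hence $|Y\cap X|\le2^{d+1}$.

If $t=t_i$ for some $B_i$ meeting $Y$, then $|Y\cap B_i|\le2^{d+2}\le\alpha$. Delete these vertices from $Y$ and apply induction.

If instead $x,x'\in R$ lie in one part of $\mathcal C_t$, then every vertex distinguishing them lies in that part or in one of its red neighbors. These consist of at most $d+2$ parts of $\mathcal C_{t-1}$, so they contain at most $\alpha$ vertices of $Y$. Delete those vertices from $Y$, delete $x'$ from $R$, and apply induction.

The last assertion is the case $r=1$. ∎

**Lemma 8.** *There is an integer $\Lambda=2^{O(d)}$ with the following property. For every integer $k\geq1$, the graph has a partition with at most $\Lambda k$ parts and at most $\Lambda k$ impure ordered pairs. Moreover, every part in an impure pair has measure at most $2/k$.*

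*Proof.* We construct a frozen partition. We maintain the set $U$ of vertices not yet frozen, and a set $R$ containing one representative of each frozen part. At time $t=1,\dots,n$, repeatedly freeze $X\cap U$ for any $X\in\mathcal C_t$ such that

1. $\mu(X\cap U)\ge1/k$, or
2. the vertices of $X\cap U$ have more than $4\alpha$ traces on $R$.

At the end, freeze what remains. Let $B_1,\dots,B_r$ be the result.

At most $k$ parts are frozen by rule 1. By Lemma 7 with $|R|=r$, at most $r/2$ are frozen by rule 2. Hence $r\le2(k+1)\le4k$.

At the start of a time $t\ge2$, each $X\cap U$ has measure less than $2/k$ and at most $8\alpha$ traces on $R$. During time $t$, its number of traces changes only when a representative is taken from a red neighbor of $X$. This happens at most $d$ times, and each time the number at most doubles. So, when it is frozen, each $B_i$ has at most $\lambda=2^{d+3}\alpha$ traces on the earlier representatives. Split each $B_i$ according to these traces. The resulting partition has at most $4\lambda k$ parts.

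Call $(B_i,B_i)$ *bad* if $t_i\ge2$. For $i<j$, call $(B_i,B_j)$ and $(B_j,B_i)$ *bad* if $B_j$ meets a red neighbor of $X_i$. By (4), there are at most $(2d+1)r$ bad pairs. They involve only sets frozen at times $t\geq2$, which have measure less than $2/k$.

If $t_i=1$, then $B_i$ is a singleton and $(B_i,B_i)$ is pure. If $i<j$ and $(B_i,B_j)$ is not bad, then no vertex of $B_j$ splits $B_i$. Its adjacency to $B_i$ is therefore determined by its adjacency to the representative of $B_i$. So all impure pairs of our partition lie in bad pairs, and $\Lambda=(8d+4)\lambda^2$ works. ∎

To obtain an equipartition without losing a factor $1/\varepsilon$, we order the parts along a spanning path with few crossings, in the manner of [6]. Put $\rho_1(K)=(\log K)/K$, and $\rho_r(K)=K^{-1/r}$ for integers $r\ge2$.

**Lemma 9.** *Let $\pi_G(m)\le am^r$ for all $m\geq1$, and let $2\le K\le|V|$. Let $\mathcal Q$ be a partition with at most $K$ parts. Put $w(A)=\mu(A)+1/K$ for $A\in\mathcal Q$, and let $\theta$ be the sum of $w(A)w(B)$ over the impure pairs of $\mathcal Q$. Then $G$ has an equipartition into $K$ parts with error $O_{a,r}(\theta+\rho_r(K))$.*

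*Proof.* Choose $v_A\in A$ for each part $A$. Let $\operatorname{dist}(A,A')$ be the total weight of the parts $B$ with $M(v_A,v_B)\ne M(v_{A'},v_B)$. The total weight of all parts is at most $2$. So by Theorem 1, among any $N\ge2$ parts there are two at distance $O(N^{-1/r})$.

Repeatedly join two closest parts and remove one of them from consideration. This builds a spanning tree on $\mathcal Q$ of total length $O(\sum_{N\le K}N^{-1/r})=O(K\rho_r(K))$. Walking around the tree gives an ordering $A_1,A_2,\dots$ of the parts with
$$\sum_i\operatorname{dist}(A_i,A_{i+1})=O(K\rho_r(K)).$$

List the vertices in this order of parts, and cut the list into $K$ intervals whose sizes differ by at most one. Each interval has measure between $1/(2K)$ and $2/K$. Hence a part $A$ meets at most $2Kw(A)$ intervals.

At most $4K^2\theta$ pairs of intervals meet an impure pair of parts. Let $(I,J)$ be any other impure pair of intervals. Up to exchanging $I$ and $J$, there are consecutive parts $A_i,A_{i+1}$ meeting $I$, and a part $B$ meeting $J$, such that $v_B$ distinguishes $v_{A_i}$ from $v_{A_{i+1}}$. The index $i$ determines $I$ and leaves at most $2K\operatorname{dist}(A_i,A_{i+1})$ choices for $J$.

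In total there are $O(K^2(\theta+\rho_r(K)))$ impure pairs of intervals, each of measure at most $4/K^2$. ∎

**Theorem 10** (Regularity lemma for classes 2-covered by bounded twin-width).

- *(a) Every graph of twin-width at most $d$ has an $\varepsilon$-nice partition into at most $2^{O(d)}/\varepsilon$ parts.*
- *(b) It has an $\varepsilon$-nice equipartition into $O_d(\varepsilon^{-1}\log\varepsilon^{-1})$ parts.*
- *(c) Every graph 2-covered with magnitude $p\ge3$ by graphs of twin-width at most $d$ has an $\varepsilon$-nice equipartition into $O_{d,p}(\varepsilon^{-(p-1)})$ parts.*

*Proof.* The partition of Lemma 8 has error at most $4\Lambda/k$, which gives (a).

We prove (b) and (c) together, with $p=2$ in case (b). The trace of $v\in V_i$ on a set $X$ is determined by its traces on the $p-1$ sets $X\cap(V_i\cup V_j)$ with $j\neq i$. So Lemma 7 gives $\pi_G(m)\le p(2\alpha m)^{p-1}$.

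Let $\mathcal Q_{ij}$ be the partition of $G[V_i\cup V_j]$ given by Lemma 8. The gluing $\mathcal Q$ has at most $K=p(\Lambda k)^{p-1}$ parts. If $K>|V|$, use singletons.

Otherwise, consider a part of $\mathcal Q_{ij}$ that belongs to an impure pair. It has $\mu$-measure at most $2/k$ and contains at most $2(\Lambda k)^{p-2}$ parts of $\mathcal Q$. In the notation of Lemma 9, those parts have total weight at most $3/k$. Hence
$$\theta\le p^2\cdot\Lambda k\cdot 9/k^2=O_{d,p}(1/k).$$

Lemma 9 with $r=p-1$ gives an equipartition into $K$ parts. Its error is $O_{d,p}(1/k)$ if $p\ge3$, and $O_d(\log(2k)/k)$ if $p=2$. Taking $k$ to be a sufficiently large multiple of $\varepsilon^{-1}$, or of $\varepsilon^{-1}\log\varepsilon^{-1}$, respectively, finishes the proof. ∎

## 5. Lower bounds

Let $H$ be a graph with $h$ vertices and $\ell\ge1$ edges. Define a random graph $G_N(H,t)$ as follows. Replace each vertex of $H$ by a *fiber* of $N$ independent vertices. Replace each edge of $H$ by the union of $t$ uniformly random perfect matchings between the two fibers, all chosen independently.

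**Lemma 11.** *Fix $H$, $t$ and $\varepsilon$. With probability tending to $1$ as $N\to\infty$, every $\varepsilon$-nice partition of $G_N(H,t)$ has at least $\bigl(\ell/(2\varepsilon h^2)\bigr)^{t\ell/h}$ parts.*

*Proof.* Let $k$ be a positive integer below this bound, and suppose there is an $\varepsilon$-nice partition into at most $k$ parts. Let $\Gamma\subseteq V^2$ be the union of the sets $A\times B$ over all pairs of parts that contain an edge. The maximum degree is at most $th$, so in a homogeneous pair containing an edge both parts have size at most $th+1$. Thus, for large $N$, the symmetric set $\Gamma$ has measure at most $1.4\varepsilon$.

There are at most $k^{hN}2^{k^2}$ candidates for $\Gamma$. Fix one of them. For $f\in E(H)$, let $\theta_f$ be the density of $\Gamma$ between the two fibers of $f$. The mean of the $\theta_f$ is at most $0.7\varepsilon h^2/\ell$.

The number of perfect matchings inside $\Gamma$ between these fibers is at most the product of the degrees on one side, which is at most $(\theta_fN)^N$. A random matching therefore lies in $\Gamma$ with probability at most $(e\theta_f)^N$. By the AM–GM inequality, all the matchings do so with probability at most $(2\varepsilon h^2/\ell)^{t\ell N}$. The union bound tends to $0$ by the choice of $k$. ∎

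**Theorem 12** (Optimality). *Let $c,p\ge2$. There are arbitrarily large graphs of each of the following kinds.*

- *(a) Graphs 2-covered by $c$-linear graphs with magnitude $p$, all of whose $\varepsilon$-nice partitions have at least $(8\varepsilon)^{-(c-1)(p-1)/2}$ parts.*
- *(b) Graphs 2-covered by embedded 2-partite cographs with magnitude $p$, all of whose $\varepsilon$-nice partitions have at least $((p^2+1)\varepsilon)^{-(p-1)}$ parts.*
- *(c) For small $\varepsilon$, cographs all of whose $\varepsilon$-nice equipartitions have $\Omega(\varepsilon^{-1}\log\varepsilon^{-1})$ parts.*

For $p=2$, the graphs in (a) are themselves $c$-linear, and those in (b) are themselves embedded 2-partite cographs.

*Proof.* (a) Apply Lemma 11 with $H=K_p$ and $t=c-1$, noting that $\ell/h^2\ge1/4$. Any two fibers induce a graph of maximum degree at most $c-1$. Such a graph has at most $(c-1)m+1\le cm$ traces on $m$ vertices.

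(b) Let $N\ge1/\varepsilon$, and let $V_i$ be an independent set identified with $[N]^{[p]\setminus\{i\}}$. For $i<j$, join $u\in V_i$ to $v\in V_j$ when $u_j\le v_i$. Ordering $V_i\cup V_j$ by these coordinates, with $V_i$ first in ties, represents it as an embedded 2-partite cograph whose tree is a star.

Consider a partition into $k$ parts. For a part $A$, put $a_A=|A\cap V_1|/N^{p-1}$, so that $\sum_A a_A=1$. If $a_A>0$, two vertices of $A\cap V_1$ differ by at least $Na_A^{1/(p-1)}-1$ in some coordinate $j$. The vertices of $V_j$ that distinguish them have measure at least $(a_A^{1/(p-1)}-1/N)/p$, and they lie in parts not homogeneous with $A$. By convexity, the non-homogeneous pairs have measure at least
$$\frac1{p^2}\sum_Aa_A\Bigl(a_A^{1/(p-1)}-\frac1N\Bigr)\ge\frac{k^{-1/(p-1)}-\varepsilon}{p^2}.$$
This proves (b).

(c) Take $J\ge32$ with $2^J\ge\varepsilon^{-2}$, and take $t\ge16$. Number the leaves of the complete binary tree of depth $J$ by $0,\dots,2^J-1$ from left to right. Replace leaf $i$ by an independent set of $t(2^J+i)$ vertices. Join two vertices from different leaves when their least common ancestor has even depth. The result is a cograph with $n=t4^J/\kappa$ vertices, for some $\kappa\in[2/3,1]$.

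Identify each node of the tree with the set of vertices below it. From left to right, the measures of the nodes at depth $j$ form an arithmetic progression with difference $\kappa4^{-j}$. All its terms are at least $\frac23 2^{-j}$.

Consider an equipartition into $K$ parts with $2^{16}\le K\le2^J$. Call $j$ *useful* if $4^j\ge4K$ and $2^j\le K/4$. There are at least $\frac14\log K$ useful depths. Let $Z_j$ be the union of the parts not contained in a single node of depth $j$.

*Claim. If $j$ is useful, then $\mu(Z_j)\ge2^j/(80K)$.*

The numbers $K\mu(U)$, for nodes $U$ at depth $j$, form a progression with difference $\sigma=\kappa K4^{-j}\le1/4$, and $\sigma2^j\ge8/3$. Modulo $1$, any $\lceil1/\sigma\rceil$ consecutive terms leave gaps of length at most $\sigma$. So at least a fifth of them lie in $[1/4,3/4]$. Disjoint blocks of this length cover at least half of the terms. Hence at least $2^j/10$ nodes $U$ have $K\mu(U)\in[1/4,3/4]$ modulo $1$.

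On the other hand, $K$ times the measure of a union of parts is within $K^2/n\le1/16$ of an integer. So each such $U$ satisfies $\mu(U\cap Z_j)\ge1/(8K)$, which proves the claim.

Let $\varphi(u)$ be the total measure of the parts that are not homogeneous with the part of $u$. Suppose that $j$ is useful and $u\in Z_j$. Then the part of $u$ contains a vertex $u'$ outside the node $U\ni u$ of depth $j$.

Consider the siblings of the ancestors of $u$ at depths $j+1$ and $j+2$. The vertex $u$ is adjacent to all of one of them and to none of the other, while $u'$ does not split $U$. So one of these two nodes consists of vertices that distinguish $u$ from $u'$. This gives $\varphi(u)\ge2^{-j}/6$.

Consequently $\varphi(u)\ge\frac1{12}\sum 2^{-j}$, where the sum is over the useful $j$ with $u\in Z_j$. Averaging over $u$ and using the claim, the non-homogeneous pairs have measure at least $(\log K)/(3840K)$.

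An equipartition with fewer than $2^{16}$ parts can be refined to one with between $2^{16}$ and $2^{32}$ parts, so it is not $\varepsilon$-nice for small $\varepsilon$. Every $\varepsilon$-nice equipartition therefore has $K>\varepsilon^{-2}$ or $(\log K)/K<3840\varepsilon$. This proves (c). ∎

## 6. Non-regularity beyond linear neighborhood complexity

Recall that a class is *nowhere dense* if, for every $r$, some clique never occurs as a subgraph with each edge subdivided at most $r$ times. Part (a) below complements the construction from Ramanujan graphs in [14].

**Theorem 13.** *Let $f(m)\ge2m$ and $f(m)/m\to\infty$. There are hereditary nowhere dense classes $\mathscr C_1$ and $\mathscr C_2$, all of whose graphs satisfy $\pi_G\le f$, such that:*

- *(a) the number of parts needed for a $\frac1{32}$-nice partition is unbounded on $\mathscr C_1$;*
- *(b) for every $\varepsilon$, the number of parts needed for an $\varepsilon$-nice partition is bounded on $\mathscr C_2$, but the best bound is at least $2^{\Omega(\varepsilon^{-1/2})}$ as $\varepsilon\to0$.*

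*Proof.* Given $H$ and $\varepsilon\leq 1/4$, choose $g\ge h$ such that $f(m)\ge hm+1$ for $m>g/2$. The expected number of cycles of length at most $g$ in $G_N(H,1)$ is bounded independently of $N$. So for large $N$ there is an outcome with boundedly many such cycles that satisfies Lemma 11 with $2\varepsilon$ in place of $\varepsilon$. Delete one vertex from each of these cycles, and call the result $G(H,\varepsilon)$.

Restoring the deleted vertices as one extra part turns an $\varepsilon$-nice partition into a $2\varepsilon$-nice one. Hence every $\varepsilon$-nice partition of $G(H,\varepsilon)$ has at least
$$\bigl(\ell/(4\varepsilon h^2)\bigr)^{\ell/h}-1\tag{5}$$
parts.

This graph has maximum degree less than $h$ and girth greater than $g$. The degree bound gives $\pi_G(m)\le hm+1$. For $m\le g/2$, we claim that $\pi_G(m)\le2m$.

Let $|X|\le m$. For each trace on $X$ of size at least two, choose a vertex realizing it and two of its neighbors in $X$. If there were $m$ such traces, the chosen pairs would form a cycle in a multigraph on $X$. This would give a closed non-backtracking walk of length at most $2m$ in $G$, contradicting the girth. So there are at most $1+m+(m-1)$ traces, and $\pi_G\le f$ follows.

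The induced subgraphs of all the graphs $G(H,\varepsilon)$ form a nowhere dense class. Indeed, a triangle with each edge subdivided at most $r$ times forces $h\le g<3r+3$, which bounds the maximum degree.

For (a), take the hereditary closure of the graphs $G(K_h,1/32)$. The bound (5) is at least $2^{(h-1)/2}-1$.

For (b), we use a standard point–line configuration. Let $H_r$ be the incidence graph of the points $[r]\times[2r^2]$ and the lines $y=ax+b$ with $a\in[r]$ and $b\in[r^2]$. It has $h=3r^3$ vertices and $\ell=r^4$ edges. Let $\mathscr C_2$ be the hereditary closure of the graphs $G(H_r,1/(72r^2))$. The bound (5) equals $2^{r/3}-1$, which gives the lower bound.

For the upper bound, let $G\in\mathscr C_2$. Let $G^+$ have the same vertices, with two of them adjacent whenever their fibers correspond to an incident point and line. By Theorem 2, $G^+$ has an $\varepsilon/2$-nice partition with a bounded number $k$ of parts. We may assume that no part mixes point fibers with line fibers.

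A homogeneous pair $(A,B)$ of $G^+$ is either edgeless in $G$ or complete bipartite in $G^+$. In the second case $A$ or $B$ lies in one fiber, because two points lie on at most one line. Then $G[A\cup B]$ is a star forest, which is 2-linear by the girth argument above. Apply Theorem 5 to each such forest with error $\varepsilon/(2k^2)$. The common refinement of all these partitions is $\varepsilon$-nice for $G$, and its size is bounded in terms of $\varepsilon$. ∎

## Conclusion

Linear neighborhood complexity is the weakest bound on the number of traces that guarantees regularity with homogeneous pairs, and its slope controls the worst-case exponent. The proof of Theorem 5 needs no decomposition of the graph. Each of its steps is greedy or random, and by Markov's inequality it succeeds with probability at least $9/20$. It is therefore a randomized polynomial-time algorithm for the uniform measure, given only $G$, $c$ and $\varepsilon$.

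We have not determined the best constant in the exponent $\Theta(c)$. Nor have we characterized the classes for which linearly many parts suffice.

**Problem.** Let $\mathscr C$ be a hereditary class whose graphs have $\varepsilon$-nice partitions into $O(1/\varepsilon)$ parts for every $\varepsilon$. Must $\mathscr C$ have bounded twin-width?
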